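# Extremal domains of large volume with any number of holes, on every compact manifold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$. If $\partial M\ne\emptyset$, fix the Dirichlet or the Neumann condition on $\partial M$. Let $\lambda_0,\phi_0$ be the first eigenvalue and eigenfunction of $M$. For a smooth compact set $H$ in the interior, let $\lambda(H)$ be the first eigenvalue of $M\setminus H$ with the Dirichlet condition on $\partial H$.

The domain $M\setminus H$ is *extremal* if $\lambda$ is stationary under volume-preserving deformations of $H$. By Hadamard's formula, this holds exactly when the first eigenfunction $u$ has $|\nabla u|$ equal to one constant on all of $\partial H$ (see [S, §2]).

### Known results

- Pacard and Sicbaldi [PS] constructed extremal domains of *small* volume near nondegenerate critical points of the scalar curvature. Delay and Sicbaldi [DS] removed the nondegeneracy assumption in that setting.
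- For *large* volume, Sicbaldi [S] constructed extremal domains with one small hole. In the Dirichlet case he needs a nondegenerate critical point of $\phi_0$. In the closed and Neumann cases he needs a nondegenerate critical point of the scalar curvature and $n\ge4$. Dimensions 2 and 3 were left open.
- Lamboley and Sicbaldi [LS] proved that minimizers of every volume exist on closed manifolds. These are smooth outside a set of codimension at least 5, and their topology is not prescribed.
- Hines, Kolesar and McGrath [HKM] used symmetry to construct extremal domains with many holes. They obtain eigenvalue 2 and any large number of holes in the round $S^2$, and eigenvalue 3 and $m^2$ holes, $m$ large, in $S^3$. Examples in higher-dimensional spheres come from isoparametric hypersurfaces [FTZ].

### New results

**Theorem A.** There is $v_0=v_0(M,g)>0$ such that, for every $v\in(0,v_0]$ and **every** integer $k\ge1$, there is an extremal domain
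$$M\setminus(H_1\cup\dots\cup H_k),$$
where the $H_i$ are disjoint smooth closed topological balls of total volume $v$. As $v\to0$, uniformly in $k$, each hole becomes $C^2$-close to a round ball after rescaling.

There is no assumption on the metric, the dimension or the boundary condition. Since $v_0$ does not depend on $k$, every compact manifold has infinitely many extremal domains of each sufficiently large volume.

**Corollary B.** There is $c=c(M,g)>0$ such that every number in $(\lambda_0,ck^{2/n}]$ is the eigenvalue of an extremal domain with exactly $k$ holes. In particular, for every $d\ge3$ and every $k\ge k_0(d)$, the one-phase problem
$$\Delta U=0\ \text{ in }\{U>0\},\qquad |\nabla U|=1\ \text{ on }\partial\{U>0\}\setminus\{0\}$$
has a one-homogeneous solution in $\mathbb R^d$ whose positivity set meets $S^{d-1}$ in the complement of $k$ disjoint smooth balls.

The last statement was proved in [HKM] for $d=3$, and for $d=4$ with $k$ a square. To my knowledge the other cases are new.

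The third result locates the hole in the dimensions left open in [S]. Let $n\in\{2,3\}$, in the closed or Neumann case, and put $V=\operatorname{Vol}M$. Let $G$ be the mean-zero Green function, $-\Delta G(p,\cdot)=\delta_p-1/V$. Put $E(t)=-\frac1{2\pi}\log t$ if $n=2$, and $E(t)=\frac1{4\pi t}$ if $n=3$. The *Robin function* is
$$\mathfrak m(p)=\lim_{x\to p}\big(G(p,x)-E(d(p,x))\big).$$
Throughout, $\omega_n$ is the volume of the Euclidean unit ball.

**Theorem C.** In this setting, let $p_0$ be an interior nondegenerate critical point of $\mathfrak m$. For all small $\varepsilon$ there is an extremal domain with one asymptotically round hole of volume $\omega_n\varepsilon^n$, whose centre tends to $p_0$ as $\varepsilon\to0$.

### Method

We minimize $\lambda$ over the shapes of the holes, then maximize over their centres and radii. The reduction follows the spirit of [PS, DS] and uses a version of the linearized operator of [S]. The main work is to show, uniformly in $k$, that the holes of a maximizer stay apart. For this we move badly placed holes, an idea familiar from Fekete points and Coulomb gases.

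### Conventions

Write $Q_\lambda(f)=\int_M(|\nabla f|^2-\lambda f^2)$. First eigenfunctions are positive and are extended by zero into the holes, so that $\Delta u+\lambda u\ge0$.

We use the standard local estimates: Schauder, Harnack, weak Harnack, the local maximum principle for subsolutions [GT], Carleson's boundary estimate, and Green function bounds [LSW]. In the Neumann case we apply the divergence-form estimates to even extensions on the double of $M$, whose metric is Lipschitz. In the Dirichlet case the zero extension across $\partial M$ is a subsolution, and a barrier gives
$$u(x)\le C\,\frac{d(x,\partial M)}{t}\sup_{B(x,t)}u\qquad\text{for }t\le(1+\lambda)^{-1/2}.\tag{1.1}$$

For each $k$ there are $k$ *evenly spread* points: their distances from each other and from $\partial M$ are at least $ck^{-1/n}$, and every point of $M$ is within $Ck^{-1/n}$ of one of them. To find them, choose each point as far as possible from $\partial M$ and from its predecessors.

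## 2. Eliminating the shapes

Let $y$ be normal coordinates at $p$, with volume density $j(y)$. The change of variables
$$x=y\Big(n\int_0^1 j(ty)t^{n-1}dt\Big)^{1/n}$$
gives a chart $\Phi_p$, smooth in $p$ and the frame, in which $\det g=1$ and $g=\delta+O(|x|^2)$.

Let $\mathcal S$ be the set of $s\in C^{2,\alpha}(S^{n-1})$ of norm at most $1/2$ that are $L^2$-orthogonal to the affine functions. It is convex, rotation invariant and compact in $C^2$. For $s\in\mathcal S$, the set
$$H_s=\{t\theta:\ t\ge0,\ t^n\le1+s(\theta)\}$$
has volume $\omega_n$.

A *configuration* is a finite family $X=(p_i,r_i)$. It is *$K$-separated* if
$$d(p_i,p_j)\ge K(r_i+r_j)\quad(i\ne j),\qquad d(p_i,\partial M)\ge Kr_i,\qquad 0<r_i\le1/K.$$
We always take $K$ large. The holes of $X$ are $H_i=\Phi_{p_i}(r_iH_{s_i})$, and we define
$$\Lambda(X)=\min_{s_i\in\mathcal S}\lambda\Big(\bigcup_iH_i\Big).$$
A *ground state* of $X$ is a first eigenfunction for minimizing shapes. Put $\Gamma(t)=\int_1^t\tau^{1-n}d\tau$.

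**Lemma 1.** Consider a sequence of ground states $u$ and indices $i$. Suppose that $r_i\to0$ and that the distance from $p_i$ to $\partial M$ and to the other holes, divided by $r_i$, tends to infinity. Then $\Lambda(X)r_i^2\to0$ and $s_i\to0$ in $C^2$. Suitable multiples of $u(\Phi_{p_i}(r_ix))$ converge to $\Gamma(|x|)$, in $C^2$ up to the hole and locally smoothly outside it.

*Proof.* The domain contains a ball much larger than $r_i$, so $\Lambda(X)r_i^2\to0$. Along a subsequence $s_i\to s$. By the Harnack and Schauder estimates, the normalized functions converge to a positive harmonic function $U$ on $\mathbb R^n\setminus H_s$ that vanishes on $\partial H_s$. By the Kelvin transform and Bôcher's theorem, we may normalize so that
$$U=\Gamma(|x|)-\gamma+O(|x|^{1-n}),\qquad\gamma<\Gamma(\infty).$$
Among smooth compact domains of given volume, balls alone minimize the Newtonian or logarithmic capacity. This isocapacitary inequality says that $\gamma\ge0$, with equality only if $H_s$ is a ball.

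Minimality of the shapes passes to the limit. So the Dirichlet energy of $U$ in $B_T$ is at most that of any function that vanishes on $B_1$ and equals $U$ on $\partial B_T$. Take $(1-\gamma/\Gamma(T))\Gamma_+$, plus the remainder $U-\Gamma+\gamma$ cut off inside $B_{T/2}$. As $T\to\infty$ this gives
$$\Gamma(T)-\gamma\le\frac{(\Gamma(T)-\gamma)^2}{\Gamma(T)}+o(1).$$
Hence $\gamma\le0$, and $H_s$ is a unit ball. If its centre $a$ were nonzero, $s$ would be an increasing function of $a\cdot\theta$, contrary to $s\perp a\cdot\theta$. So $s=0$. ∎

Fix a large $R=R(n)\ge100$, specified in the next proof, and set $D_i=\Phi_{p_i}(B_{Rr_i})$. For a ground state $u$ with eigenvalue $\lambda$, put
$$J_i(f)=\int_{D_i}(|\nabla f|^2-\lambda f^2)-\int_{\partial D_i}\frac{\partial_\nu u}{u}f^2 .$$
Jacobi's substitution $f=uw$ and an integration by parts give
$$Q_\lambda(f)=\sum_iJ_i(f)+\int_{M\setminus\bigcup D_i}u^2|\nabla(f/u)|^2.\tag{2.1}$$

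**Proposition 2.** There is $K_0$, independent of the number of holes, such that the following hold for $K_0$-separated $X$.

(a) If $f$ is a ground state of any $K_0$-separated configuration containing $(p_i,r_i)$, then $J_i(f)\ge0$.

(b) The minimizing shapes are unique. On $\partial H_i$ we have $|\nabla u|^2=\kappa_i+\beta_i\cdot\theta$ for some $\kappa_i>0$ and $\beta_i\in\mathbb R^n$.

(c) In the interior of the $K_0$-separated configurations, $\Lambda$ is $C^1$ and may be differentiated with the shapes frozen. If $\int u^2=1$, then $\partial\Lambda/\partial(\omega_nr_i^n)=\kappa_i$. Critical points of $\Lambda$ with $\sum r_i^n$ fixed give smooth extremal domains.

*Proof.* Rescale the $i$-th hole to unit size. Write $\hat g,\hat\lambda$ for the rescaled metric and eigenvalue.

*Convexity.* Let $\mathcal A=\overline{B_R}\setminus B_1$. Let $\tilde s$ be the decaying harmonic extension of $s$, cut off so that it vanishes outside $B_2$. Then $\|\tilde s\|_{H^1}\le C\|s\|_{H^{1/2}}$ and $\|\tilde s\|_{C^1}\le C\|s\|_{C^2}$. For small $s$, the map $\Psi_s(x)=(1+\tilde s(x))^{1/n}x$ takes $\mathcal A$ diffeomorphically onto the closure of $B_R\setminus H_s$.

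Given a function $b$ on $\partial B_R$, define
$$J(F,s)=\int_{B_R\setminus H_s}(|\nabla f|^2_{\hat g}-\hat\lambda f^2)\,dx-\int_{\partial B_R}bf^2,\qquad F=f\circ\Psi_s.$$
We require that $F=0$ on $\partial B_1$, that $F$ has mean $\Gamma(R)$ on $\partial B_R$, and that $s$ is orthogonal to the affine functions.

Consider first the model $\hat g=\delta$, $\hat\lambda=0$, $b=\Gamma'(R)/\Gamma(R)$. Writing $f=\Gamma+\varphi$ and integrating by parts,
$$J=\text{const}+\int_{B_R\setminus H_s}|\nabla\varphi|^2+\int_{S^{n-1}}\Gamma\big((1+s)^{1/n}\big)-b\int_{\partial B_R}\varphi^2 .$$
Now $\Gamma((1+s)^{1/n})=s/n-(n-1)(s/n)^2+O(|s|^3)$. So half the Hessian at $(\Gamma,0)$ in the direction $(\dot F,s)$ is
$$\int_{\mathcal A}|\nabla\psi|^2-(n-1)\int_{\partial B_1}\psi^2-b\int_{\partial B_R}\psi^2,\qquad \psi=\dot F-\tfrac1n|x|\Gamma'(|x|)\tilde s.\tag{2.2}$$
Here $\psi=-s/n$ on $\partial B_1$, and $\psi$ has mean zero on both spheres.

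Split $\psi$ into an $H_0^1$ part and a harmonic part. A normalized harmonic mode has the form $(at^j+ct^{-j'})Y_j$, where $j\ge1$ and $j'=n-2+j$. With $N=j+j'$, its energy is
$$ja^2(R^N-1)+j'c^2(1-R^{-N}).$$
Its outer boundary term is at most $2Rb\,(a^2R^N+c^2R^{-N})$, and $Rb\to0$ as $R\to\infty$. Its inner boundary term vanishes for $j=1$. For $j\ge2$ that term is $(n-1)(a+c)^2\le(n-\frac12)c^2+C_na^2$, while $j'\ge n$. So for a fixed large $R$, the form (2.2) is at least
$$c\int_{\mathcal A}|\nabla\psi|^2\ge c'\big(\|\dot F\|_{H^1}^2+\|\tilde s\|_{H^1}^2\big).$$

After pulling back to $\mathcal A$, the integrand of $J$ is a smooth function of $(x,F,\nabla F,\tilde s,\nabla\tilde s)$. Its Hessian, as a form on $H^1\times H^1$, therefore varies continuously under $C^1$ changes of $(F,\tilde s)$ and small smooth changes of the data. Thus, for data near the model, $J$ is strictly convex on a fixed convex $C^1\times C^2$ neighbourhood $\mathcal U$ of $(\Gamma,0)$.

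*Proof of (a) and of uniqueness.* Choose $b$ so that $J$ is the rescaling of $J_i$. By Lemma 1, for large $K_0$ the data are near the model, and the normalized $u$ and $f$, with their shapes, lie in $\mathcal U$.

At $(u,s_i)$ we have $J=0$, and the derivative in $F$ vanishes. The derivative towards any $s\in\mathcal S$ is nonnegative, because $s_i$ is minimizing. So $(u,s_i)$ is the unique minimizer of $J$ in $\mathcal U\cap\{s\in\mathcal S\}$. This proves (a).

If $f$ is another ground state of $X$, then (2.1) forces $J_i(f)=0$ for all $i$. Hence the shapes agree.

*The boundary equation.* For small $s$, solve $\Delta_{\hat g}f+\hat\lambda f=0$ in $B_R\setminus H_s$, with $f=0$ on $\partial H_s$ and $f=u$ on $\partial B_R$. Regard $|\nabla f|^2_{\hat g}$ on $\partial H_s$ as a function of $\theta$, and let $P(s)$ be its component orthogonal to the affine functions. By Schauder theory, $P$ is a $C^1$ map from $C^{2,\alpha}$ to $C^{1,\alpha}$, jointly with the data.

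In the model, $P(0)=0$ and $P'(0)=\frac2n(\mathcal N-(n-1))$. Here $\mathcal N$ is the Dirichlet-to-Neumann operator of $\mathcal A$ on $\partial B_1$, with zero outer data. It is elliptic of order one, and its eigenvalues in degrees $j\ge2$ are at least $n$. So $P'(0)$ is invertible.

The implicit function theorem gives a small $s^*\in\mathcal S$ with $P(s^*)=0$. By Hadamard's formula, the shape derivative of the energy is $\frac1n\int|\nabla f|_{\hat g}^2\,\dot s\,d\theta$. Hence $(f,s^*)$ is critical for $J$ among pairs with the same outer boundary values. Strict convexity gives $s^*=s_i$. This proves (b).

*Proof of (c).* With the shapes frozen, changes of $X$ are induced by smooth diffeomorphisms. The eigenvalue and its $X$-derivative are jointly continuous in $X$ and the shapes. The minimizer is unique in a compact set, so $\Lambda$ is $C^1$. For $\int u^2=1$ and a deformation field $Z$,
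$$d\Lambda=\sum_i\int_{\partial H_i}(\kappa_i+\beta_i\cdot\theta)\,Z\cdot\nu,\tag{2.3}$$
where $\nu$ points out of the holes.

For a dilation, $Z\cdot\nu\,dS$ is a multiple of $(1+s_i)d\theta$. This gives the formula for the radii.

For a motion of $p_i$ with velocity $e$, the field $Z=e+O(r_i|e|)$ is divergence free, because the charts preserve volume. So (2.3) equals $r_i^{n-1}(\omega_n\beta_i\cdot e+o(1)|\beta_i||e|)$, where $o(1)\to0$ as $K_0\to\infty$.

At a constrained critical point, therefore, all $\beta_i$ vanish and all $\kappa_i$ agree. The boundary is then smooth by Kinderlehrer–Nirenberg regularity [KN]. ∎

### Two operations on a ground state

Let $f$ be a ground state of $X'$, and $\lambda'=\Lambda(X')$.

- *Digging* multiplies $f$ by a cutoff $\zeta$. It gives $Q_{\lambda'}(\zeta f)=\int f^2|\nabla\zeta|^2$.
- *Filling* replaces $f$, in a small ball around a hole, by the solution $F$ of $\Delta F+\lambda'F=0$ with the same boundary values. It gives $Q_{\lambda'}(F)=-Q_{\lambda'}(F-f)$.

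On disjoint sets these effects add. We shall repeatedly use the following consequence of the definition of $\Lambda$:

$(*)$ If $F$ vanishes on the holes of $X$, for some choice of shapes, and $Q_{\lambda'}(F)<0$, then $\Lambda(X)<\Lambda(X')$.

## 3. Proof of Theorem A for $n\ge3$

Define $\varepsilon$ by $k\omega_n\varepsilon^n=v$. For large $K$, put $\ell=K^{n/2}\varepsilon$. Let $\mathcal C$ be the compact set of configurations of $k$ holes with
$$\sum\omega_nr_i^n=v,\qquad\tfrac\varepsilon2\le r_i\le2\varepsilon,\qquad d(p_i,p_j)\ge4K\varepsilon,\qquad d(p_i,\partial M)\ge\ell .$$
Evenly spread points show that $\mathcal C\neq\emptyset$ for small $v$, independently of $k$. Cutting off $\phi_0$ near the holes gives $\Lambda\le C(1+v\varepsilon^{-2})$ on $\mathcal C$.

Let $X$ maximize $\Lambda$ on $\mathcal C$, with ground state $u$ and eigenvalue $\lambda$. By Proposition 2, it suffices to prove that all the inequalities defining $\mathcal C$ are strict at $X$.

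Put $\xi=(1+\lambda)^{-1/2}$. Then $\varepsilon/\xi\to0$ as $v\to0$, uniformly in $k$. We take $v\le v(K)$ so small that $\ell\le\xi/K$. In Steps 1–4, constants are independent of $K,k,v$, and $o(1)$ refers to $K\to\infty$.

Define the *height* $a_i$ by requiring the mean of $u$ on $\partial D_i$ to be $a_i(1-R^{2-n})$. By Lemma 1,
$$u(\Phi_{p_i}(r_ix))/a_i\to(1-|x|^{2-n})_+ .\tag{3.1}$$
The measure $\sigma=\Delta u+\lambda u$ has mass comparable to $a_i\varepsilon^{n-2}$ on $\partial H_i$. Let $\tilde u$ equal $a_j$ on each $D_j$, and $u$ elsewhere.

We prove the following statement by induction on scales:
$$\mathbf P(\rho):\qquad\sup_{B(p_i,\rho)}u\le1.1\,a_i\quad\text{for all }i.$$

In the Dirichlet case, (1.1) gives a small constant $c_0\le10^{-3}$ such that
$$0<\sup_{B(x,t)}u\le2u(x)\quad\Longrightarrow\quad d(x,\partial M)\ge1000\,c_0\min(t,\xi).\tag{3.2}$$
In the other cases, fix any small $c_0\le 10^{-3}$. Put $\tau=c_0\min(\rho,\xi)$. Let $M_\rho=\{d(\cdot,\partial M)\ge\tau\}$ in the Dirichlet case, and $M_\rho=M$ otherwise.

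Fix a large constant $L_0$. By (3.1), $\mathbf P(L_0\varepsilon)$ holds for large $K$. We consider $L_0\varepsilon\le\rho\le2\operatorname{diam}M$, so that the $D_j$ are much smaller than $\tau$. In the Dirichlet case, $\mathbf P(\rho)$ and (3.2) put all centres at distance at least $400\tau$ from $\partial M$.

### Step 1: a Harnack inequality

*If $\mathbf P(\rho)$ holds, then*
$$\tilde u(x)\le C(T)\,\tilde u(y)\qquad\text{for }x\in M,\ y\in M_\rho,\ d(x,y)\le T\rho.\tag{3.3}$$

First let $d(x,y)\le2\tau$. If $B(y,10\tau)$ meets no $D_j$, use the Harnack and Carleson estimates.

Otherwise some $p_i$ lies in $B(y,11\tau)$. By $\mathbf P(\rho)$, we have $u\le1.1a_i$ on $B(y,60\tau)$, and the centres in that ball have $0.9\le a_j/a_i\le1/0.9$. So $z=\min(\tilde u,a_i/2)$ is constant near the corresponding $D_j$. It is therefore superharmonic on $B(y,50\tau)$.

The local maximum principle for the subsolution $u$ shows that its mean on $B(p_i,\tau)$ is at least $ca_i$. Since $z\ge u/3$, the weak Harnack inequality gives $\tilde u(y)\ge ca_i\ge c'\tilde u(x)$.

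Chaining now proves (3.3) when $\rho$ is at most a fixed multiple of $\xi$. For larger $\rho$, note that a ball of radius $t\le\operatorname{diam}M$ without holes forces $1+\lambda\le Ct^{-2}$. So each $y\in M_\rho$ is within $C\xi$ of a centre $p_j$, and $\tilde u(y)$ is comparable to $a_j$. Also, $\mathbf P(\rho)$ compares the heights of centres at distance at most $\rho/2$. Chaining again proves (3.3).

### Step 2: small scales

*There is $c_1>0$ such that, for large $K$ and $\rho\le c_1\ell$, $\mathbf P(\rho)$ implies $\mathbf P(2\rho)$.*

Let $T$ be large and $c_1<1/(2T)$. On $B(p_i,T\rho)$, use the Dirichlet Green operator $\mathcal G$ to write
$$u=h-\mathcal G\sigma+\lambda\mathcal Gu,\qquad h\text{ positive and harmonic}.\tag{3.4}$$
By (3.3), the last term is $o(1)a_i$.

Take $y$ at distance $L_0\varepsilon$ from $p_i$. The $i$-th hole contributes at most $CL_0^{2-n}a_i\le a_i/100$ to $\mathcal G\sigma(y)$. The other centres are $4K\varepsilon$ apart, so their holes contribute at most
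$$C(T)\,a_i\,\varepsilon^{n-2}(K\varepsilon)^{-n}\rho^2\le C(T)c_1^2a_i .$$
Also $u(y)\le(1+o(1))a_i$, and $h\le(1+C/T)h(y)$ on $B(p_i,2\rho)$. Hence
$$\sup_{B(p_i,2\rho)}u\le(1+C/T)\big(1.01+C(T)c_1^2+o(1)\big)a_i .$$
Choose first $T$ and then $c_1$. In particular, $\mathbf P(c_1\ell)$ holds.

### Step 3: moving one hole

Call $q$ *free* if $d(q,p_j)\ge4K\varepsilon$ for all $j$ and $d(q,\partial M)\ge\ell$. Assume $\mathbf P(\rho)$, and let $q\in M_\rho$ be free. Suppose there is a chain $p_i,x_0,\dots,x_N,q$ with steps of length at most $T\rho$ and with
$$u(x_m)\ge\tfrac12(1+\delta)^ma_i .$$

Let $X'\in\mathcal C$ be obtained by moving $p_i$ to $q$. Normalize its ground state $f$ by $f(p_i)=a_i$. Put $w=f/u$ outside the $D_j$, and extend $w$ harmonically into each $D_j$. Write $\bar w(x,t)$ for its mean on $B(x,t)\cap M_\rho$. We claim that
$$|\bar w(p_i,L\varepsilon)-\bar w(q,L\varepsilon)|\le C(T,\delta)\,L^{-(n-2)/2}\qquad(1\le L\le\rho/\varepsilon).\tag{3.5}$$

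Since $X$ is a maximizer, $Q_\lambda(f)\le0$. By (2.1) and Proposition 2(a),
$$\int_{M\setminus\bigcup D_j}u^2|\nabla w|^2\le-J_i(f)\le C\varepsilon^{n-2}a_i^2 .$$
The last inequality uses Harnack's inequality for $f$, which has no hole in $B(p_i,K\varepsilon)$.

The energy of $w$ in $D_j$ is at most $C$ times its energy in the surrounding annulus of twice the radius. On that annulus $u$ is comparable to $a_j$. Therefore
$$\int_M\tilde u^2|\nabla w|^2\le C\varepsilon^{n-2}a_i^2 .$$

Now use the Poincaré inequality, which holds uniformly on the sets $M_\rho$. In a region where $\tilde u\ge\vartheta a_i$, the means of $w$ on neighbouring balls of radius comparable to $t$ differ by at most $C\vartheta^{-1}(\varepsilon/t)^{(n-2)/2}$.

Apply this to the dyadic balls about $p_i$ and about $q$, with radii from $L\varepsilon$ to $\rho$. There $\vartheta\ge c(T)$, by (3.3). Then apply it at scale $\rho$ along the chain, where $\vartheta\ge c(T)(1+\delta)^m$. All three sums are geometric, and (3.5) follows.

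### Step 4: large scales

*For large $K$ and $\rho\ge c_1\ell$, $\mathbf P(\rho)$ implies $\mathbf P(2\rho)$.*

Suppose this fails along a sequence $K\to\infty$, with arbitrary $k$, $\rho$ and $v\le v(K)$. Then there is $x_0\in B(p_i,2\rho)$ with $u(x_0)>1.1a_i$.

Put $t=C_1\ell$. Choose $C_1$ so that $\{d(\cdot,\partial M)<\ell\}$ fills at most a quarter of any ball of radius $t$. Choose $T\ge2$ so that $c_0Tc_1\ge C_1$. The small constant $\delta$ is chosen below.

Given $x_m$, choose $x_{m+1}\in B(x_m,T\rho)$ with $u(x_{m+1})>(1+\delta)u(x_m)$, as long as this is possible. The process stops at a point $x$ such that
$$u\le S:=(1+\delta)u(x)\quad\text{on }B(x,T\rho).$$
In the Dirichlet case, (3.2) gives $d(x,\partial M)\ge\max(10t,1000\tau)$.

Use (3.4) on $B(x,4t)$. The function $W=S-h+\mathcal G\sigma$ is nonnegative and superharmonic. It satisfies $u\ge S-W$ and $W(x)\le(\delta+o(1))S$. Consequently the mean of $W$ on $B(x,t)$ is at most $C\delta S$, and
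$$\sigma(B(x,2t))\le C\delta St^{n-2}.$$

By (3.3), each hole in $B(x,2t)$ has mass at least $c(T)S\varepsilon^{n-2}$. So the balls $B(p_j,4K\varepsilon)$ cover a volume at most $C(T)\delta t^{n-2}\ell^2$ of $B(x,t)$. For a small fixed $\delta$, Chebyshev's inequality gives a free point $q\in B(x,t)$ with
$$u(q)\ge0.99\,u(x)\ge1.08\,a_i .$$

Move $p_i$ to $q$, and rescale by $r_i$ at both points. At $p_i$, the Harnack and Liouville theorems give $f/a_i\to1$, and (3.1) holds. At $q$, we have $u/u(q)\to1$ and $f/a'\to(1-|x|^{2-n})_+$, where $a'$ is the height of the new hole. Letting $K\to\infty$ and then $L\to\infty$ in (3.5) gives $a'/u(q)\to1$.

Let $\mathrm{cap}=n(n-2)\omega_n$. Dig a round hole at $p_i$, using the cutoff $(1-|x|^{2-n})_+$ truncated and normalized at a large radius. Fill the hole at $q$ in a ball of the same radius. As $K$ and then this radius tend to infinity, the cost is $(\mathrm{cap}+o(1))r_i^{n-2}a_i^2$ and the gain is $(\mathrm{cap}+o(1))r_i^{n-2}a'^2$.

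The gain is larger. By $(*)$, this contradicts the maximality of $X$.

### Step 5: the constraints are strict

Steps 2 and 4 give $\sup_Mu\le1.1a_i$ for all $i$, for large $K$. In particular, $a_i/a_j\ge0.9$ for all $i,j$.

*The radii.* By Lemma 1, $\kappa_i=(1+o(1))(n-2)^2a_i^2/r_i^2$. Suppose some radius equals $\varepsilon/2$ or $2\varepsilon$. The volume constraint then gives $i,j$ with $r_i>\varepsilon>r_j$ and $r_i\ge2r_j$. So $\kappa_j>\kappa_i$, and transferring volume from $i$ to $j$ increases $\Lambda$ within $\mathcal C$. This is impossible.

*The distances.* Now fix $K$, and let $v\to0$ with arbitrary $k$. We claim that the distance from each $p_i$ to $\partial M$ and to the other centres, divided by $\varepsilon$, tends to infinity. Suppose this ratio stays bounded along a sequence.

Normalize $\sup u=1$ and take $\rho=\operatorname{diam}M$, so that $\tau/\varepsilon\to\infty$. Rescale by $\varepsilon$ at a maximum point of $u$. The holes are uniformly separated and have shapes in a compact set, so $u$ converges locally uniformly along a subsequence. The limit, reflected if necessary, is subharmonic and attains its maximum. It is therefore constant and has no holes.

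Hence there are points $q$ with $u(q)\to1$ whose distance to the centres and to $\partial M$, divided by $\varepsilon$, tends to infinity. In the Dirichlet case this uses (3.2). In the Neumann case we push the maximum point away from $\partial M$ by a slowly diverging multiple of $\varepsilon$.

Move $p_i$ to $q$, and apply Step 3 with $N=0$. Lemma 1 applies to the new hole. By (3.5) its height is bounded, so we may assume it tends to some $a'$.

Rescaled by $r_i$ at $p_i$, the function $f$ converges to a subharmonic function $F$ with $F(0)>0$. Its domain $\Omega$ is $\mathbb R^n$, or a half-space with the Neumann condition.

Outside the $D_j$ we have $f=uw\le w$. In the limit the same inequality holds inside them, by the maximum principle. So (3.5) shows that the means of $F$ over large balls have upper limit at most $a'$. By subharmonicity, $F\le a'$.

By assumption, either $F$ vanishes on a limiting hole or $\Omega$ is a half-space. In both cases
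$$\int_\Omega F^2\,\big|\nabla(1-|x|^{2-n})_+\big|^2<\mathrm{cap}\cdot a'^2 .$$
Thus digging at $p_i$ again costs less than filling at $q$ gains. By $(*)$ this is a contradiction, and the claim follows.

For small $v$, uniformly in $k$, all the inequalities defining $\mathcal C$ are therefore strict. Proposition 2 gives an extremal domain. The claim and Lemma 1 give asymptotic roundness. ∎

## 4. Proof of Theorem A for $n=2$

Fix $K=2K_0$, and put
$$L=\log(1/v),\qquad \ell=\min\big(1,\sqrt{L/k}\,\big).$$
Let $\mathcal C$ be the class of $K$-separated configurations with *at most* $k$ holes and total area *at most* $v$. In the Dirichlet case we also require $d(p_i,\partial M)\ge Kr_i+\ell/L$.

Points have zero capacity, so $\Lambda$ is upper semicontinuous when holes disappear. Hence a maximizer $X$ exists. All limits below are as $v\to0$, uniformly in $k$.

Put $\rho_j=2(r_j+\sqrt{v/k})$, and cut off $\phi_0$ logarithmically between the radii $\rho_j$ and $\rho_jv^{-1/4}$ about each $p_j$. This changes $\phi_0$ on an area $O(v^{1/2})$ and gives
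$$\Lambda\le C(1+k/L)\le C\ell^{-2}\quad\text{on }\mathcal C .$$

We record the gain from filling. Suppose the chart disc of radius $t\ge4r$ about a hole $(q,r)$ avoids $\partial M$ and the other holes, and $t\le c\ell$. Let $f_q$ be the mean of the ground state $f$ on its boundary. Harnack's inequality gives $F\ge cf_q$ on the hole. So filling lowers $Q_{\lambda'}$ by at least
$$\tfrac12\int|\nabla(F-f)|^2\ge\frac{c\,f_q^2}{\log(t/r)}.\tag{4.1}$$

Partition $M$ into the Voronoi cells $Y$ of a maximal $\ell$-separated set $\{x_Y\}$. The number of cells is comparable to $\ell^{-2}$. Call a configuration *$(A,\gamma)$-sparse* if each cell contains at most $AL$ centres and all radii are at most $\ell v^\gamma$.

**Lemma 3.** Fix $A,\gamma>0$ and let $v$ be small. Let $f$ be the ground state of an $(A,\gamma)$-sparse configuration in $\mathcal C$, and put $S(x,t)=\sup_{B(x,t)}f$. Then
$$S(x,T)\le e^{C\sqrt{\log(2T/t)}}\,S(x,t)\qquad(\ell/L^2\le t\le T\le c\ell),\tag{4.2}$$
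provided that $d(x,\partial M)\ge4T$ in the Dirichlet case. Moreover, for every fixed $N\ge1$ and all $x\in M$,
$$S(x,N\ell)\le CS(x,\ell/N),\qquad S(x,N\ell)^2+\int_{B(x,N\ell)}|\nabla f|^2\le\frac{C}{\ell^{2}}\int_{B(x,\ell)}f^2 .\tag{4.3}$$
The constants $C$ may depend on $A,\gamma,N$.

*Proof.* Take a cutoff that equals 1 on $B(x,2T)$ and is supported in $B(x,3T)$. Let $\zeta$ be its minimum with the logarithmic cutoffs between the radii $2\ell v^\gamma$ and $\ell v^{\gamma/2}$ about the nearby centres. Then $\int|\nabla\zeta|^2\le C(1+A/\gamma)$. Testing the equation with $\zeta^2/f$ gives Moser's estimate
$$\int\zeta^2|\nabla\log f|^2\le4\int|\nabla\zeta|^2\le C .$$

The discs of radius $\ell v^{\gamma/2}$ have total radius at most $CAL\ell v^{\gamma/2}=o(t)$. So most circles about $x$, and most radial segments outside $B(x,t/2)$, avoid them. By Fubini and Cauchy–Schwarz, there are circles with radii in $[t/2,t]$ and in $[T,2T]$ on which $\log f$ oscillates by at most $C$. There is also a radial segment joining them on which it oscillates by at most $C\sqrt{\log(2T/t)}$. The maximum principle for the subsolution $f$ inside the outer circle gives (4.2).

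Chaining gives the first inequality in (4.3) away from a Dirichlet boundary. Near such a boundary, $S$ is doubling on all Whitney balls. This follows from (4.2) at distance at least $\ell/(2L)$ from $\partial M$. Closer in there are no holes, and it follows from the ordinary Harnack inequality.

A Whitney chain therefore gives, for some $\beta\ge1$,
$$f(z)\le C\big(\ell/d(z,\partial M)\big)^\beta S(x,\ell/N)\quad\text{on }B(x,2N\ell).$$
The local maximum principle with exponent $1/(2\beta)$, applied to the zero extension of $f$, removes the singular factor. This is a known proof of Carleson's estimate; compare [DSa].

The second inequality in (4.3) follows from the first, the local maximum principle and Caccioppoli's inequality. ∎

**Lemma 4.** There are $A,\gamma>0$ such that, for small $v$, every maximizer is $(A,\gamma)$-sparse.

*Proof.* We will take $A\ge1$ and $\gamma\le1/2$. The case $k\le L$ is then immediate, so assume $k\ell^2=L$. The argument is of Peierls type: we repair all the bad cells at once.

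Below, $c$ and $C$ depend only on $M$. We choose, in this order, a large $B$, then $A\gg B$ and $\gamma\ll1/B$, then a small $\eta$, and finally $v$. Constants $C'$ may depend on $A,B,\gamma$, but not on $\eta$.

*Deleting holes.* Let $b_1$ be the number of cells with more than $AL$ centres. Let $b_2$ be the number of cells that meet some $B(p_j,2r_j)$ with $r_j>\ell v^\gamma$. Suppose that $b=\max(b_1,b_2)\ge1$.

Select those $b_2$ cells, the $b$ cells with the most centres, and the $b$ cells whose centres carry the most area. Delete all holes centred in the selected cells. The remaining configuration is $(A,\gamma)$-sparse.

By averaging over the cells, the constraints now leave room for at least $cbL$ new holes and for new area $cb\ell^2v$. If $b=b_1$, there is room for $AbL$ holes. If $b=b_2$, there is room for area $cb\ell^2v^{2\gamma}$.

*Adding holes.* Put $a=1$ if $b=b_1$, and $a=2\gamma$ otherwise. Put
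$$D=\frac{\ell}{\sqrt{BaL}},\qquad U=\bigcup_{Y\text{ selected}}B(x_Y,10\ell).$$
Take a maximal $D$-separated set of points $z$ in $U$. In each $B(z,D/4)$, choose if possible a point $q$ at distance at least $2\eta D$ from $\partial M$ and from the remaining centres. Add a hole of radius $\ell v^a$ at $q$. If there is no such point, call $z$ *blocked*.

We have added at most $CbBaL$ holes, of total area at most $CbBL\ell^2v^{2a}$. In both cases this fits in the available room. The separation constraints hold, because $\eta D\gg\ell/L\gg\ell v^\gamma$. So the new configuration $X'$ lies in $\mathcal C$ and is $(2A,\gamma)$-sparse.

*Comparing eigenvalues.* Let $f$ be the ground state of $X'$, and put $I=\int_Uf^2$. By (4.3),
$$\sum_{Y\text{ selected}}\Big(S(x_Y,20\ell)^2+\int_{B(x_Y,20\ell)}|\nabla f|^2\Big)\le C'\ell^{-2}I.\tag{4.4}$$

A blocked point has at least $c\eta^{-2}$ remaining centres within distance $D/2$. So the balls $B(z,D)$ with $z$ blocked cover an area at most $C'\eta^2\ell^2$ of each $B(x_Y,10\ell)$.

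For the other points $z$, let $f_q$ be the mean of $f$ on the chart circle of radius $\eta D$ about $q$. The trace and Poincaré inequalities give
$$\int_{B(z,D)}f^2\le CD^2f_q^2+C(\eta)D^2\int_{B(z,2D)}|\nabla f|^2 .$$
Summing and using (4.4), we get $I\le CD^2\sum f_q^2+(C'\eta^2+o(1))I$. Hence $\sum f_q^2\ge cD^{-2}I$.

Fill all the new holes in these discs of radius $\eta D$, and call the result $F$. By (4.1) and (4.4),
$$Q_{\lambda'}(F)\le-\frac{cI}{D^2aL}=-cB\ell^{-2}I,\qquad\int_UF^2\le(1+C'\eta^2)I\le2I .$$

Choose $\chi$ with $|\nabla\chi|\le C/\ell$, equal to $\pi/2$ on the selected balls $B(x_Y,5\ell)$ and to 0 outside $U$. The IMS localization identity gives
$$Q_{\lambda'}(F\cos\chi)=Q_{\lambda'}(F)-Q_{\lambda'}(F\sin\chi)+\int|\nabla\chi|^2F^2\le(C-cB)\ell^{-2}I<0 .$$
The function $F\cos\chi$ vanishes on all the holes of $X$, both remaining and deleted. By $(*)$, this contradicts maximality. ∎

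**Lemma 5.** For maximizers, $d(p_i,p_j)/(r_i+r_j)\to\infty$ and $d(p_i,\partial M)/r_i\to\infty$, uniformly in $i\neq j$. In the Dirichlet case, $d(p_i,\partial M)>2\ell/L$ for small $v$.

*Proof.* Put $t=\ell/L$ and $L_i=\log(\ell/r_i)\ge\gamma L$. By sparseness and an area count, there is $q\in B(p_i,\ell)$ at distance at least $c\ell$ from $\partial M$ and at least $10t$ from every centre.

Move $p_i$ to $q$. The new configuration is in $\mathcal C$ and is $(2A,\gamma)$-sparse. Let $f$ be its ground state, and put $S=S(p_i,2\ell)$.

Lemma 3 gives $S(q,t)\ge L^{-1/4}S$. By the maximum principle and Harnack's inequality, $f\ge cL^{-1/4}S$ on the circle of radius $2t$ about $q$. So filling at $q$ gains at least
$$cS^2L^{-1/2}/L_i.\tag{4.5}$$

*Two close holes.* Suppose that $r_i\le r_j$ and that $d(p_i,p_j)/r_j$ stays bounded along a sequence. The subsolution $f$ vanishes on $B(p_j,r_j/2)$. Use isothermal coordinates on the annulus about $p_j$ with radii comparable to $r_j$ and $\ell$. There $-\Delta f\le CS\ell^{-2}$, and comparison with the radial solution gives $f\le CS/L_j$ on $B(p_i,10r_j)$.

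Dig at $p_i$ with the logarithmic cutoff between $2r_i$ and $10r_j$. Since $L_i\le L_j\log(5r_j/r_i)$, the cost is at most
$$\frac{CS^2}{L_j^2\log(5r_j/r_i)}\le\frac{CS^2}{L\,L_i}.$$
This is less than (4.5), which contradicts maximality by $(*)$.

*Dirichlet boundary.* If $d(p_i,\partial M)\le2t$, then (1.1) gives $f\le CS/L$ on $B(p_i,t)$. Digging between $2r_i$ and $t$ costs at most $CS^2/(L^2L_i)$. This gives the same contradiction.

*Neumann boundary.* Suppose that $d(p_i,\partial M)/r_i$ stays bounded. Rescale the ground state of $X$ by $r_i$. By the first case, the other holes go to infinity. The limit $U$ is positive and harmonic on a half-plane $\Pi$ minus one hole $H$. It vanishes on $\partial H$ and satisfies the Neumann condition on $\partial\Pi$. By reflection and Bôcher's theorem, $\nabla U=O(1/|x|)$.

Let $e$ be the inward normal of $\Pi$. The field $|\nabla U|^2e-2(\partial_eU)\nabla U$ is divergence free, so
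$$\int_{\partial H}|\nabla U|^2\,e\cdot\nu=\int_{\partial\Pi}|\nabla U|^2>0 .$$
By (2.3), moving $p_i$ inward increases $\Lambda$. This motion stays in $\mathcal C$, a contradiction. ∎

All the separation constraints are now strict. Since $\kappa_i>0$, the total area is exactly $v$.

Suppose $X$ has fewer than $k$ holes. With $k$ and $v$ fixed, add a hole of radius $r\to0$ at a point $q$ chosen as in Lemma 5, and shrink one old hole to restore the area. Shrinking lowers $\Lambda$ by $O(r^2)$. For the new ground state, Lemma 3 and chaining give $f_q\ge c(k,v)\sup f$. So by (4.1), the new hole raises $\Lambda$ by at least $c(k,v)/|\log r|$. This contradicts maximality.

Thus $X$ has exactly $k$ holes and is a constrained critical point. Proposition 2 gives an extremal domain, and Lemmas 1 and 5 give asymptotic roundness. ∎

## 5. Proof of Corollary B

Let $\Lambda_k(v)$ be the maximum of $\Lambda$ on the class $\mathcal C$ of Section 3 or 4. It is upper semicontinuous on $(0,v_0]$, by compactness. It is lower semicontinuous because a maximizer satisfies the distance and radius constraints strictly, so its radii can be rescaled to any nearby volume.

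For fixed $k$, we have $\Lambda_k(v)\to\lambda_0$ as $v\to0$, since points have zero capacity.

At $v=v_0$, take equal holes at evenly spread points. Every ball of radius $Ck^{-1/n}$ then contains a hole that fills a fixed fraction of it. The Poincaré inequality gives $\Lambda_k(v_0)\ge ck^{2/n}$. The intermediate value theorem proves the first assertion.

For the second, take $M=S^{d-1}$ and the eigenvalue $d-1$. Normalize $|\nabla u|=1$ on the boundary, and set $U(x)=|x|\,u(x/|x|)$. ∎

## 6. Proof of Theorem C

We show that, as $\varepsilon\to0$,
$$W_\varepsilon(p):=\frac1{V\Lambda(p,\varepsilon)}-E(\varepsilon)\longrightarrow\mathfrak m(p)\quad\text{in }C^1_{\rm loc}(\operatorname{int}M).\tag{6.1}$$
The Brouwer degree then gives critical points $p_\varepsilon\to p_0$ of $\Lambda(\cdot,\varepsilon)$. Proposition 2 and Lemma 1 finish the proof.

We use three standard facts for $n\le3$. The function $G-E(d)$ is continuous across the diagonal in the interior. The norms $\|G(x,\cdot)\|_{L^2}$ are bounded. Finally, $|\nabla G|\le Cd^{1-n}$.

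*Uniform convergence.* Take any shape $s\in\mathcal S$. Normalize the first eigenfunction so that $\sigma=\Delta u+\lambda u$ is a probability measure. The mean of $u$ is then $\bar u=1/(V\lambda)$, and
$$u-\bar u=-G\sigma+\lambda G(u-\bar u).\tag{6.2}$$
Since $\lambda\to0$, the function $u-\bar u$ is bounded in $L^2$. So the last term is uniformly $O(\lambda)$, and $G\sigma=\bar u+o(1)$ on the hole.

For $x,y$ in the hole, in the chart $\Phi_p$,
$$G(x,y)=E(|x-y|)+\mathfrak m(p)+o(1)+O(\varepsilon^2|x-y|^{2-n}).$$
The Euclidean equilibrium measure of $\varepsilon H_s$ has a constant potential $I_s$ on that set. Integrating $G\sigma$ against this measure gives
$$\frac1{V\lambda}=I_s+\mathfrak m(p)+o(1),$$
uniformly in $s$. By the isocapacitary inequality, $I_s\le E(\varepsilon)$, with equality for $s=0$. Maximizing over $s$ gives $W_\varepsilon\to\mathfrak m$ locally uniformly.

*Convergence of derivatives.* Now take the minimizing shape. Move $p$ with unit velocity. Let $Z$ be the field induced by the charts $\Phi_p$, cut off at a fixed distance from $p$. Near $p$ we have $\operatorname{div}Z=0$. We also have $\mathcal L_Zg=O(d(p,\cdot)^2)$, because $\Phi_p^*g=\delta+O(|x|^2)$ for every $p$. By Proposition 2(c),
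$$\dot\lambda\int u^2=\int\Big(-(\mathcal L_Zg)(\nabla u,\nabla u)+(|\nabla u|^2-\lambda u^2)\operatorname{div}Z\Big).\tag{6.3}$$

Write $d=d(p,\cdot)$. Lemma 1 and (6.2) give $|u-\bar u|\le C/d$. The gradient of the last term of (6.2) is therefore $O(\lambda(1+|\log d|))$. It follows that $|\nabla u|\le Cd^{1-n}$, where we use Lemma 1 for $d\le4\varepsilon$. It also follows that $u-\bar u\to-G(p,\cdot)$ in $C^1$ away from $p$.

The gradient terms in (6.3) are bounded by $Cd^{4-2n}$, which is integrable for $n\le3$. So their integrals converge. Since $\int_M\operatorname{div}Z=0$,
$$\lambda\int u^2\operatorname{div}Z=\lambda\int(u^2-\bar u^2)\operatorname{div}Z\longrightarrow-\frac2V\int G(p,\cdot)\operatorname{div}Z .$$
Finally, $V\lambda^2\int u^2\to1$. Thus $\dot W_\varepsilon=-\dot\lambda/(V\lambda^2)$ converges, locally uniformly in $p$. Together with the uniform convergence, this proves (6.1). ∎

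## References

- [DS] E. Delay, P. Sicbaldi, *Extremal domains for the first eigenvalue in a general compact Riemannian manifold*, arXiv:1302.4221.
- [DSa] D. De Silva, O. Savin, *A short proof of boundary Harnack principle*, J. Differential Equations 269 (2020).
- [FTZ] B. Firester, R. Tsiamis, Z. Zhao, *Singularity models for the Bernoulli free boundary problem from isoparametric hypersurfaces*, arXiv:2609.31617.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.
- [HKM] C. Hines, J. Kolesar, P. McGrath, *New homogeneous solutions for the one-phase free boundary problem*, arXiv:2509.09409.
- [KN] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa 4 (1977), 373–391.
- [LS] J. Lamboley, P. Sicbaldi, *Existence and regularity of Faber–Krahn minimizers in a Riemannian manifold*, arXiv:1907.08159.
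- [LSW] W. Littman, G. Stampacchia, H. Weinberger, *Regular points for elliptic equations with discontinuous coefficients*, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43–77.
- [PS] F. Pacard, P. Sicbaldi, *Extremal domains for the first eigenvalue of the Laplace–Beltrami operator*, Ann. Inst. Fourier 59 (2009), 515–542.
- [S] P. Sicbaldi, *Extremal domains of big volume for the first eigenvalue of the Laplace–Beltrami operator in a compact manifold*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014), 1231–1265; arXiv:0912.3373.
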